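\documentclass{amsart}
\usepackage{amssymb}
\usepackage[mathscr]{euscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\rz}{\R/\Z}
\newcommand{\valp}{\operatorname{Val}_p}
\newcommand{\pexp}{\operatorname{Exp}}
\newcommand{\cl}{\operatorname{Cl}}
\newcommand{\st}{\operatorname{st}}
\newcommand{\zca}{(\Z,+,C_\alpha)}
\newcommand{\shc}{(\Z,+,C_\alpha)^{\mathrm{Sh}}}
\newcommand{\zpp}{(\Z,+,\valp)}
\newcommand{\rfield}{(\R,+,\times)}
\newcommand{\pfield}{(\Q_p,+,\times)}
\newcommand{\Sa}[1]{\mathscr{#1}}
\newcommand{\Sh}[1]{\mathscr{#1}^{\mathrm{Sh}}}

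\begin{document}
\title{Dp-minimal expansions of $(\Z,+)$ without dense pairs or Mordell-Lang}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Walsberg showed that $(\Z,+,S)$ has uncountably many non-modular dp-minimal expansions for every dense cyclic group order $S$, and classified his examples up to interdefinability.
We give a short direct proof.
It uses neither the model theory of dense pairs nor the Mordell-Lang theorem.
The same argument yields his non-modular dp-minimal expansion of $\zpp$.
\end{abstract}

\maketitle

\section{Introduction}
We give a direct proof of the main theorem of Walsberg~\cite{W} on dp-minimal expansions of $(\Z,+)$.

For irrational $\alpha \in \rz$ let $C_\alpha$ be the cyclic order which $\Z$ inherits from $\rz$ through $k \mapsto k\alpha$.
These are exactly the dense cyclic group orders on $\Z$.
Tran and Walsberg~\cite{TW} proved that $\zca$ is dp-minimal, and Alouf and d'Elb\'ee~\cite{AdE} did the same for $\zpp$.
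Walsberg then showed that both have much richer dp-minimal expansions.
See Alouf~\cite{Al} for later work on the classification problem.

We describe the examples.
Let $\bH$ be a semialgebraic circle group, $\gamma : \rz \to \bH$ be an isomorphism of topological groups, and $\chi(k) := \gamma(k\alpha)$.
We write $\Sa Z_\bH$ for the structure on $\Z$ whose basic relations are the preimages under $\chi$ of semialgebraic sets.
The specific groups treated in \cite{W} are $\G_\lambda := \R_{>0}/\lambda^\Z$ for $\lambda > 1$, with underlying set $[1,\lambda)$, the unit circle $\bS$, and the identity component $\E^0(\R)$ of a real elliptic curve.

\begin{thmA}[Walsberg]
Fix irrational $\alpha \in \rz$.
Suppose that each of $\bH,\bH'$ is some $\G_\lambda$, or $\bS$, or some $\E^0(\R)$, or any semialgebraic Mordell-Lang circle group.
\begin{enumerate}
\item $\Sa Z_\bH$ is dp-minimal. It properly expands $\zca$, and even the Shelah expansion $\shc$.
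\item $\Sa Z_\bH$ is non-modular: the Shelah expansion of any $\aleph_1$-saturated elementary extension interprets $\rfield$.
\item $\Sa Z_{\bH'}$ is a reduct of $\Sa Z_\bH$ if and only if the two are interdefinable, if and only if $\bH$ and $\bH'$ are semialgebraically isomorphic.
\end{enumerate}
Hence $\zca$ has continuum many non-modular dp-minimal expansions, none of which is a reduct of another.
\end{thmA}

\begin{thmB}[Walsberg]
Let $p$ be an odd prime.
The structure $\Sa P$ induced on $\Z$ by $\pfield$ and $k \mapsto \pexp(pk)$ is a proper dp-minimal expansion of $\zpp$.
The Shelah expansion of any $\aleph_1$-saturated elementary extension of $\Sa P$ interprets $\pfield$.
\end{thmB}

The clause about reducts in (3) is a small addition to \cite{W}.
We also recover the more general forms of (1) and (3) given there, which concern finite rank subgroups and o-minimal expansions of $\rfield$.
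We neither use nor reprove the general theory of completions developed in \cite{W}.

The proof in \cite{W} starts from the Mordell-Lang theorem of Faltings and others.
It applies a corrected form of G\"unayd{\i}n and Hieronymi's back-and-forth analysis~\cite{GH} of the pair $(\R,+,\times,\chi(\Z))$, and then a criterion for dp-minimality due to Simon and Walsberg~\cite{SW}.
The examples are distinguished by means of completions, open cores, honest definitions, and the rigidity theorem of \cite{OPP}.
Theorem~B has a separate proof, based on Mariaule's analysis~\cite{Ma} of $p$-adic pairs.

We never consider the pair.
An induction on formulas shows that every definable set becomes the trace of a semialgebraic set after the substitutions $x \mapsto mx + r$, for a suitable $m$.
Ramsey's theorem then transfers dp-minimality from the field, real or $p$-adic.
The induction needs only one arithmetic input: the $k \in \Z^n$ for which $\chi(k)$ satisfies a given nontrivial algebraic equation lie on finitely many hyperplanes.
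For $\G_\lambda$, $\bS$, and $\pexp$ we prove this by comparing the two largest terms of a polynomial, and this already gives continuum many examples.
For elliptic curves we use the basic properties of heights.
Finally we recover $\bH$ from $\Sa Z_\bH$ by taking a derivative.

Several ideas are borrowed.
Turning algebraic dependence into linear dependence is the central step in the work of van den Dries and G\"unayd{\i}n~\cite{DG} and of \cite{GH}, and the conclusion of Theorem~\ref{thm:qe} is the description of definable sets stated in \cite[Fact 7.1]{W}.
Comparing dominant terms is classical.
Our height argument is in the tradition of Dem'janenko and Manin~\cite[5.2]{Se}, and approximation by finitely many homomorphisms is used in a similar way by Habegger~\cite{Ha} and Viada~\cite{Vi}.
The use of closures and standard parts is Walsberg's; see also \cite[Section 1]{W2}.
Differentiating a definable multiplication is the idea behind \cite{OPP}.

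Sections~\ref{sec:conv} and \ref{sec:prelim} contain background.
Section~\ref{sec:induced} gives a criterion for dp-minimality, which Section~\ref{sec:examples} verifies for the examples.
Section~\ref{sec:st} treats non-modularity.
We finish the proof of Theorem~A in Section~\ref{sec:reduct} and that of Theorem~B in Section~\ref{sec:padic}.

\section{Conventions and notation}
\label{sec:conv}
Definability always allows parameters.
A structure is a \textbf{reduct} of another on the same domain if the latter defines all of its definable sets.
Maps are applied to tuples coordinatewise.
Given an injection $\chi$ of a set into a power of $\Sa M$, the \textbf{induced structure} has a relation for $\chi^{-1}(Y)$ for each $\Sa M$-definable $Y$.
A set is \textbf{semialgebraic} if it is definable in the field under discussion, $\R$ or $\Q_p$.
We write $\cl$ for closure, $Y_x$ for the fiber of $Y$ over $x$, and $\|\cdot\|$ for the Euclidean norm.
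Abstract abelian groups are written additively, and $k \cdot x := k_1x_1 + \dots + k_nx_n$ for $k \in \Z^n$.

\section{Model-theoretic preliminaries}
\label{sec:prelim}

\subsection{Dp-minimality}
Let $D \subseteq M \times M^l$ and $D' \subseteq M \times M^{l'}$.
A \textbf{grid} of size $N$ for $(D,D')$ consists of $a_i \in M^l$, $b_j \in M^{l'}$, and $c_{ij} \in M$, for $1 \le i,j \le N$, such that
\[ (c_{ij},a_{i'}) \in D \iff i = i' \qquad \text{and} \qquad (c_{ij},b_{j'}) \in D' \iff j = j'. \]
A structure $\Sa M$ is \textbf{dp-minimal} if no definable pair $(D,D')$ has grids of every finite size.
By compactness this is the usual definition through ict-patterns.

\begin{fact}[\cite{DGL}]
\label{fact:dp}
The fields $\R$ and $\Q_p$ are dp-minimal.
\end{fact}

\subsection{External definability}
The \textbf{Shelah expansion} $\Sh M$ has a relation for each \textbf{externally definable} set, that is, for the intersection with $M^n$ of each set definable in an elementary extension.
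Fact~\ref{fact:ms} is needed only for the clause about $\shc$ in Theorem~A.

\begin{fact}[\cite{MS}]
\label{fact:ms}
Externally definable sets in $\rfield$ are semialgebraic.
\end{fact}

\subsection{Definable groups}
We use cell decomposition and dimension freely, see \cite{vdD}.
Fact~\ref{fact:group} follows from Pillay~\cite{Pi} and cell decomposition.

\begin{fact}
\label{fact:group}
A group definable in an o-minimal expansion of $\rfield$ has a canonical definable manifold topology.
It is a group topology, and definable homomorphisms are continuous.
A connected one-dimensional group is topologically isomorphic to $\R$ or to $\rz$.
In the second case it is called a \textbf{circle group}, and it is definably homeomorphic to $\bS$.
\end{fact}

Thus the cyclic order of a circle group is definable, and each open arc is definably homeomorphic to $\R$.

\subsection{Graphs}
We will twice need to recover a function from closures of open sets.

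\begin{lem}
\label{lem:graph}
Let $O$ be $\R$ or $\Z_p$ and let $f : O^n \to O$ be continuous.
The graph of $f$ is $\cl(U) \cap \cl(U')$ for open $U,U' \subseteq O^{n+1}$ definable in $(O,+,\times,f)$.
\end{lem}

\begin{proof}
The nonzero squares and the nonsquares partition $O \setminus \{0\}$ into two open sets, and both accumulate at $0$.
Take their preimages under $(x,z) \mapsto z - f(x)$.
\end{proof}

\section{The induced structure}
\label{sec:induced}
\textbf{In this section $K$ is $\R$ or $\Q_p$, and $\bH$ is an abelian semialgebraic group with a semialgebraic Hausdorff group topology. We assume that $\bH$ has finite $m$-torsion for all $m \geq 1$ and injects semialgebraically into $K$.}
Connected one-dimensional real groups and $(1 + p\Z_p,\times)$ satisfy these conditions.

Let $A$ be a subgroup of $\bH$.
A \textbf{trace} is a set $Y \cap A^n$ with $Y \subseteq \bH^n$ semialgebraic.
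A \textbf{hyperplane} is a set $\{x \in A^n : k \cdot x = b\}$ with $0 \ne k \in \Z^n$ and $b \in A$.
A subset of $A^n$ is \textbf{degenerate} if finitely many hyperplanes cover it.
We say that $A$ is \textbf{good} if
\begin{enumerate}
\item $A$ is dense in $\bH$ and $A/mA$ is finite for all $m \geq 1$, and
\item $Y \cap A^n$ is degenerate for every semialgebraic $Y \subseteq \bH^n$ with empty interior.
\end{enumerate}
\textbf{For the rest of this section $A$ is good and $\Sa A$ is the structure induced on $A$ by $K$.}

A change of coordinates in $\mathrm{GL}_n(\Z)$ turns $k \cdot x = b$ into $ex_1 = b$, where $e = \gcd(k)$.
As $e$-torsion is finite, in the new coordinates the hyperplane is a finite union of \textbf{slices} $\{c\} \times A^{n-1}$.

\begin{lem}
\label{lem:solve}
Suppose $Y \subseteq \bH^n \times \bH$ is semialgebraic and every $Y_x$ has empty interior.
Then $Y \cap A^{n+1}$ is covered by finitely many hyperplanes $dy = k \cdot x + b$ with $d \geq 1$.
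\end{lem}

\begin{proof}
We use induction on $n$.
As $Y$ has empty interior, finitely many hyperplanes cover its trace.
Those which involve $y$ have the required form, and if $n = 0$ they all do.
Any other becomes a finite union of slices $x_1 = c$ after a change of the $x$-coordinates.
Apply the inductive hypothesis to the part of $Y$ where $x_1 = c$.
Changing the $x$-coordinates back does not affect the coefficient of $y$.
\end{proof}

\subsection{Definable sets}
Given $X \subseteq A^n$, $m \geq 1$, and $r \in A^n$, let
\[ X[m,r] := \{x \in A^n : mx + r \in X\}. \]
We call $m$ a \textbf{denominator} for $X$ if $X[m,r]$ is a trace for all $r \in A^n$.
Traces are closed under boolean operations and under preimages by affine maps with integer linear part, and
\[ X[mm', r + mr'] = \bigl(X[m,r]\bigr)[m',r']. \]
So any multiple of a denominator is a denominator.
As $A^n/mA^n$ is finite, the same identity gives:
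\begin{equation}
\label{eq:local}
\text{if for some $m$ every $X[m,r]$ has a denominator, then so does $X$.}
\end{equation}

\begin{thm}
\label{thm:qe}
A subset of $A^n$ is $\Sa A$-definable if and only if it has a denominator.
\end{thm}

\begin{proof}
Letting $r$ run through representatives of $A^n/mA^n$ we have
\begin{equation}
\label{eq:union}
X = \bigcup_r \bigl(r + mX[m,r]\bigr),
\end{equation}
so sets with a denominator are definable.
Conversely, atomic formulas define traces, and passing to a common denominator handles boolean operations.
It remains to treat the projection $\pi : A^n \times A \to A^n$.

Let $m$ be a denominator for $X \subseteq A^{n+1}$.
Then $(\pi X)[m,r]$ is the union of the sets $\pi(X[m,(r,r')])$, where $r'$ runs through representatives of $A/mA$.
By \eqref{eq:local} we may therefore suppose that $X$ is the trace of a semialgebraic set $Y$.

Let $U$ be the semialgebraic set of $x \in \bH^n$ such that $Y_x$ has interior.
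By density $\pi X$ contains the trace of $U$, so it is enough to treat $Y \setminus (U \times \bH)$.
By Lemma~\ref{lem:solve} we are reduced to the case when $X$ is a trace contained in a single hyperplane $dy = k \cdot x + b$ with $d \geq 1$.

Fix $r \in A^n$.
If $(dx + r,y) \in X$ then $d(y - k \cdot x) = k \cdot r + b$.
Hence
\[ (\pi X)[d,r] = \bigcup_c \{x \in A^n : (dx + r,\; k \cdot x + c) \in X\}, \]
where $c$ runs through the finitely many solutions in $A$ of $dc = k \cdot r + b$.
This set is a trace, so $d$ is a denominator for $\pi X$.
\end{proof}

\subsection{Consequences}

\begin{thm}
\label{thm:dp}
$\Sa A$ is dp-minimal.
\end{thm}

\begin{proof}
Suppose that a definable pair $(D,D')$ has grids of every size.
Let $m$ be a common denominator and fix representatives modulo $m$.
Color position $(i,j)$ of a grid by the representatives $(r,r',r'')$ of $(c_{ij},a_i,b_j)$.
There are finitely many colors, so by the bipartite Ramsey theorem there are arbitrarily large grids of one fixed color.
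Write $c_{ij} = mc'_{ij} + r$, $a_i = ma'_i + r'$, and $b_j = mb'_j + r''$.
Then $a'_i,b'_j,c'_{ij}$ form a grid for the traces $D[m,(r,r')]$ and $D'[m,(r,r'')]$, hence for a fixed pair of semialgebraic sets.
As $\bH$ injects semialgebraically into $K$, this contradicts Fact~\ref{fact:dp}.
\end{proof}

\begin{prop}
\label{prop:closure}
If $\bH$ is compact then the closure in $\bH^n$ of any $\Sa A$-definable set is semialgebraic.
\end{prop}

\begin{proof}
By compactness $x \mapsto mx + r$ commutes with closure, so by \eqref{eq:union} we need only treat a trace $Y \cap A^n$.
Let $U$ be the interior of $Y$.
Then $\cl(U \cap A^n) = \cl(U)$, and the trace of $Y \setminus U$ is degenerate.
On each of the covering hyperplanes, change coordinates and apply induction on $n$ to the slices.
\end{proof}

\begin{prop}
\label{prop:shelah}
If $K = \R$ then every externally definable set in $\Sa A$ is definable.
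\end{prop}

\begin{proof}
Such a set has the form $X = \{x : (x,y) \in D \text{ for almost all } y\}$, where $D \subseteq A^n \times A^l$ is definable and ``almost all" refers to an ultrafilter on $A^l$ extending the type of the external parameter.
Let $m$ be a denominator for $D$.
Almost all $y$ lie in one coset $r' + mA^l$; write each such $y$ as $my' + r'$.
If $D[m,(r,r')]$ is the trace of $Y$, then $X[m,r]$ is the intersection of $A^n$ with
\[ \{x \in \bH^n : (x,y') \in Y \text{ for almost all } y\}. \]
This set is semialgebraic by Fact~\ref{fact:ms}.
So $m$ is a denominator for $X$.
\end{proof}

\section{Specific examples}
\label{sec:examples}
We first check that goodness follows from the abstract hypothesis used in \cite{W}.
A real abelian semialgebraic group is a \textbf{Mordell-Lang group} if, for each finite rank subgroup $A$, every real algebraic set meets $A^n$ in a finite union of sets defined by equations $k \cdot x = b$.

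\begin{lem}
\label{lem:ml}
A dense finite rank subgroup $A$ of a connected one-dimensional Mordell-Lang group $\bH$ is good.
\end{lem}

\begin{proof}
Let $\rho$ be the rank of $A$.
Finite subgroups of $\bH$ are cyclic, so each finitely generated subgroup of $A$ can be generated by $\rho + 1$ elements.
Thus $|A/mA| \le m^{\rho+1}$.
A semialgebraic $Y \subseteq \bH^n$ with empty interior lies in a real algebraic set $V$ of dimension less than $n$.
By density $V$ does not contain $A^n$, so each nonempty piece of $V \cap A^n$ satisfies an equation with $k \neq 0$.
\end{proof}

With Theorem~\ref{thm:dp} this gives \cite[Proposition 7.3]{W}.
The specific examples do not require Lemma~\ref{lem:ml}, as we now show.

\subsection{Multiplicative groups}

\begin{lem}
\label{lem:mult}
Let $\lambda,\mu$ be nonzero elements of a field $\Omega$ of characteristic zero, let $s \in \R \setminus \Q$, and suppose that $\chi(k) := \mu^k\lambda^{-\lfloor sk \rfloor}$ is injective on $\Z$.
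For any nonzero $F \in \Omega[x_1,\dots,x_n]$, the set $\{k \in \Z^n : F(\chi(k)) = 0\}$ is degenerate.
\end{lem}

\begin{proof}
Applying a suitable $\Q(\lambda,\mu)$-linear functional to the coefficients of $F$, we may suppose $\Omega = \Q(\lambda,\mu)$.
For any absolute value on $\Omega$ and $k \in \Z$ we have
\[ \log|\chi(k)| = ck + O(1), \qquad \text{where } c := \log|\mu| - s\log|\lambda|. \]
We can arrange $c \neq 0$.
If $\lambda,\mu$ are both algebraic units, the $\chi(k)$ are infinitely many integers of a number field, so they are unbounded in some complex embedding.
Otherwise some valuation $v : \Omega^\times \to \Z$ is nonzero at $\lambda$ or $\mu$, and $v(\mu) \neq sv(\lambda)$ as $s$ is irrational.

At $\chi(k)$, the term of $F$ with exponent $e \in \Z^n$ has absolute value $\exp(c\,(e \cdot k) + O(1))$.
If $F(\chi(k)) = 0$, the ratio of the two largest of these values is at most the number of terms.
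So $(e - e') \cdot k = O(1)$ for two distinct exponents $e,e'$ of $F$.
This leaves finitely many hyperplanes.
\end{proof}

\subsection{Elliptic curves}
We need two classical facts.
See \cite[Sections 2.3 and 9.2]{BG} for the first.

\begin{fact}
\label{fact:height}
A line bundle $L$ on a projective variety over $\overline{\Q}$ has a height function $h_L$, defined up to $O(1)$.
Up to $O(1)$, heights are additive in $L$ and compatible with pullback by morphisms.
The function $h_L$ is bounded below off the zero set of any global section of $L$.
If $P$ is a point of infinite order on an elliptic curve, there is $c > 0$ such that $h_{\mathcal O(0)}(qP) = cq^2 + O(1)$ for $q \in \Z$, where $\mathcal O(0)$ is the line bundle of the origin.
\end{fact}

Fact~\ref{fact:neron} is a case of N\'eron's specialization theorem, see \cite[Chapter 9]{La} or \cite{Mas}.

\begin{fact}
\label{fact:neron}
Let $R$ be a domain which is a finitely generated $\Q$-algebra, $\E$ be an elliptic curve over $R$, and $P \in \E(R)$ have infinite order.
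Then the image of $P$ under some homomorphism $R \to \overline{\Q}$ has infinite order.
\end{fact}

Given $k \in \Z^n$ and $t \in \E$ we let $kt := (k_1t,\dots,k_nt) \in \E^n$.

\begin{lem}
\label{lem:elliptic}
Let $P$ be a point of infinite order on an elliptic curve $\E$ over an algebraically closed field of characteristic zero.
For any Zariski closed $V \subsetneq \E^n$, the set $\Lambda(V) := \{k \in \Z^n : kP \in V\}$ is degenerate.
\end{lem}

\begin{proof}
We use induction on $n$, the case $n = 0$ being trivial.
The $x$-coordinates give a finite map $\E^n \to (\mathbb P^1)^n$.
So after enlarging $V$, it is the zero set of a nonzero multihomogeneous polynomial $F$ in these coordinates, of the same degree in each.
Thus $F$ is a section of $L^d$ for some $d \geq 1$, where $L := \bigotimes_i \mathrm{pr}_i^*\mathcal O(0)$.
Let $R$ be generated by the coefficients of $\E$ and $F$, the coordinates of $P$, and the inverses of the discriminant and of a nonzero coefficient of $F$.
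Specializing $R$ can only enlarge $\Lambda(V)$, so by Fact~\ref{fact:neron} we may work over $\overline{\Q}$.

\emph{A height inequality.}
Fix nonzero $a \in \Z^n$.
We claim that for $q \in \Z$,
\begin{equation}
\label{eq:height}
k \in \Lambda(V) \text{ and } k - qa \notin \Lambda(V) \quad \Longrightarrow \quad q^2 \le d\,\|k - qa\|^2 + O_a(1).
\end{equation}
The point is that $d$ does not depend on $a$.
Let $W$ be an irreducible component of $V$ containing $kP$, and let $\phi : W \times \E \to \E^n$ be $\phi(w,t) := w - at$.
Then $\phi^*F$ vanishes on the reduced divisor $W \times \{0\}$, so it gives a section of $\phi^*L^d \otimes \mathrm{pr}_\E^*\mathcal O(0)^{-1}$.
This section does not vanish at $(kP,qP)$.
By Fact~\ref{fact:height}, $cd\|k - qa\|^2 - cq^2 \geq -O_a(1)$, which is \eqref{eq:height}.

\emph{Points near one direction.}
Let $V_a := \bigcap_{j \geq 0}(V + jaP)$.
By Noetherianity there is $J_a$ such that the terms with $j \le J_a$ suffice.
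As the $jP$ are Zariski dense in $\E$, we have $V_a = \{v : v + a\E \subseteq V\}$.
So a change of coordinates in $\mathrm{GL}_n(\Z)$ turns $V_a$ into $V' \times \E$ with $V' \subsetneq \E^{n-1}$ closed, and $\Lambda(V_a)$ is degenerate by induction.

Let $\varepsilon := 1/(2\sqrt d)$ and consider the open cone
\[ \Gamma_a := \{w \in \R^n : \|w - ua\| < \varepsilon u \text{ for some real } u > 0\}. \]
Suppose that $k \in \Lambda(V) \setminus \Lambda(V_a)$ lies in $\Gamma_a$, with witness $u$.
Then $k - \lceil u \rceil a \notin \Lambda(V_a)$, so $k - qa \notin \Lambda(V)$ for some integer $q$ with $u \le q \le u + 1 + J_a$.
By \eqref{eq:height},
\[ u \le q \le \sqrt d\,\|k - ua\| + O_a(1) \le u/2 + O_a(1). \]
This bounds $u$, and hence $k$.
So $\Lambda(V) \cap \Gamma_a$ lies in the union of $\Lambda(V_a)$ and a finite set, and is degenerate.

\emph{Finitely many directions suffice.}
By Dirichlet's approximation theorem, for each unit vector $w$ there are $j \geq 1$ and $a \in \Z^n$ with $\|jw - a\| < \varepsilon$.
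Then $a \neq 0$ and $w \in \Gamma_a$.
As the unit sphere is compact, finitely many $\Gamma_a$ cover $\R^n \setminus \{0\}$.
\end{proof}

\begin{prop}
\label{prop:good}
The group $\chi(\Z)$ is good for each $\bH$ in Theorem~A, and for $\bH = 1 + p\Z_p$ with $\chi(k) = \pexp(pk)$ and $p$ odd.
\end{prop}

\begin{proof}
In every case $\chi$ is injective with dense image.
Lemma~\ref{lem:ml} covers Mordell-Lang groups.
In the other cases a semialgebraic $Y \subseteq \bH^n$ with empty interior has dimension less than $n$, so it is not Zariski dense.
For $\E^0(\R)$ apply Lemma~\ref{lem:elliptic}.
Otherwise a nonzero polynomial in $n$ variables vanishes on $Y$.
(On $\bS$ use the complex coordinate $z$; its real and imaginary parts are Laurent polynomials in $z$.)
Write $\alpha = s + \Z$ and apply Lemma~\ref{lem:mult}, with $\mu = \lambda^s$ for $\G_\lambda$ and $(\lambda,\mu) = (1,e^{2\pi is})$ for $\bS$.
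For $1 + p\Z_p$ take $(\lambda,\mu) = (1,\pexp(p))$ and any irrational $s$.
\end{proof}

\section{The standard part map}
\label{sec:st}
By Fact~\ref{fact:group}, $\Sa Z_\bH$ expands $\zca$.
As $\valp(\pexp(pk) - 1) = \valp(k) + 1$, the structure $\Sa P$ expands $\zpp$.

\begin{prop}
\label{prop:field}
If $\Sa N$ is an $\aleph_1$-saturated elementary extension of $\Sa Z_\bH$ then $\Sh N$ interprets $\rfield$.
The same holds for $\Sa P$ and $\pfield$.
\end{prop}

\begin{proof}
In the second case let $\bH = 1 + p\Z_p$.
For semialgebraic $U \subseteq \bH^n$ let $U^* \subseteq N^n$ be the extension of $\chi^{-1}(U)$.
As $\bH$ is compact, for each $a \in N$ there is a unique $\st(a) \in \bH$ such that $a \in U^*$ for all semialgebraic neighbourhoods $U$ of $\st(a)$.
Continuity of the group operation makes $\st$ a homomorphism.
Density of $\chi(\Z)$ and saturation give $\st(U^*) = \cl(U)$ for open semialgebraic $U \subseteq \bH^n$.
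In particular $\st$ is onto.

The kernel of $\st$ is a decreasing intersection $\bigcap_i \beta(N;k_i)$ of instances of one formula.
In the real case let $\beta(x;y)$ be $C_\alpha(-y,x,y)$ and let $k_i\alpha$ decrease to $0$.
In the $p$-adic case let $\beta(x;y)$ be $\valp(x) \geq \valp(y)$ and $k_i = p^i$.
If $b$ realizes a nonprincipal ultralimit of the types $\mathrm{tp}(k_i/N)$, then $\beta(x;b)$ externally defines the kernel.
So $\Sh N$ interprets $\bH$ together with the closures of all open semialgebraic subsets of all $\bH^n$.

The complement of a closed arc in a circle group is semialgebraically homeomorphic to $\R$, and $1 + p\Z_p$ is semialgebraically homeomorphic to $\Z_p$.
By Lemma~\ref{lem:graph} the transported ring operations are definable from these closures.
Finally $\Z_p$ interprets its fraction field.
\end{proof}

\section{When one example is a reduct of another}
\label{sec:reduct}
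Fix irrational $\alpha \in \rz$.
For $i = 0,1$ let $\bH_i$ be a circle group definable in an o-minimal expansion $\Sa R_i$ of $\rfield$.
Choose a topological group isomorphism $\gamma_i : \rz \to \bH_i$, put $\chi_i(k) := \gamma_i(k\alpha)$, and let $\Sa Z_i$ be induced on $\Z$ by $\Sa R_i$ and $\chi_i$.
Let $\theta := \gamma_1 \circ \gamma_0^{-1}$, so that $\chi_1 = \theta \circ \chi_0$.
The only continuous isomorphisms $\bH_0 \to \bH_1$ are $\pm\theta$.

\begin{thm}
\label{thm:reduct}
Suppose that $\cl(\chi_0(X))$ is $\Sa R_0$-definable for every $\Sa Z_0$-definable $X$.
Then $\Sa Z_1$ is a reduct of $\Sa Z_0$ if and only if $\Sa R_1$ is a reduct of $\Sa R_0$ and the groups $\bH_0,\bH_1$ are $\Sa R_0$-definably isomorphic.
\end{thm}

The GH-subgroups of \cite{W} satisfy the hypothesis, by the open core clause in their definition.
So two applications of Theorem~\ref{thm:reduct} give \cite[Theorem 9.4]{W}.

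\begin{proof}
A definable isomorphism is continuous, hence equal to $\pm\theta$.
So the right to left implication follows from $\chi_1 = \theta \circ \chi_0$.

Suppose $\Sa Z_1$ is a reduct of $\Sa Z_0$.
Fix an open arc $I \subseteq \bH_0$.
Identify $I$ with $\R$ by an $\Sa R_0$-definable homeomorphism, and $\theta(I)$ with $\R$ by an $\Sa R_1$-definable homeomorphism.
Then $\theta|_I$ becomes a homeomorphism $g : \R \to \R$.
Let $h := g^{-1}$.

If $U \subseteq \R^n$ is open and $\Sa R_1$-definable then $X := \chi_1^{-1}(U)$ is $\Sa Z_0$-definable, and $\chi_0(X)$ is a dense subset of $h(U)$.
So $h(\cl(U)) = I^n \cap \cl(\chi_0(X))$ is $\Sa R_0$-definable.
By Lemma~\ref{lem:graph},
\begin{equation}
\label{eq:conj}
\text{$h \circ f \circ g$ is $\Sa R_0$-definable for all continuous $\Sa R_1$-definable $f : \R^n \to \R$.}
\end{equation}
In particular $\Sa R_0$ defines $x \oplus y := h(g(x) + g(y))$ and $x \otimes y := h(g(x)g(y))$.

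We show that $h$ has a nonzero derivative somewhere.
By o-minimality $\oplus$ is $C^1$ on some open box $J \times J'$.
Being monotone, $h$ is differentiable at some $t_0 \in g(J')$.
As $h(s + t) = h(s) \oplus h(t)$, it is differentiable on the whole interval $g(J) + t_0$, and it is not constant there.
After translating our two identifications we may suppose $h(0) = 0$ and $h'(0) \neq 0$.
Then
\[ \lim_{y \to 0} \frac{x \otimes y}{y} = \lim_{t \to 0} \frac{h(g(x)t)}{h(t)} = g(x), \]
so $g$ is $\Sa R_0$-definable.

By \eqref{eq:conj}, $\Sa R_0$ now defines the distance function of each nonempty closed $\Sa R_1$-definable set.
Every $\Sa R_1$-definable set is a boolean combination of closed ones, so $\Sa R_1$ is a reduct of $\Sa R_0$.
It follows that $\theta|_I$ is $\Sa R_0$-definable.
So is $\theta$, since finitely many translates of $I$ cover $\bH_0$.
\end{proof}

We can now prove Theorem~A.

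\begin{proof}
Dp-minimality follows from Proposition~\ref{prop:good} and Theorem~\ref{thm:dp}, and (2) is Proposition~\ref{prop:field}.
Proposition~\ref{prop:closure} supplies the hypothesis of Theorem~\ref{thm:reduct}, which gives (3).

Up to sign, the continuous isomorphism $\G_\lambda \to \G_\eta$ is $t \mapsto t^r$ with $r = \log\eta/\log\lambda$.
It is semialgebraic exactly when $r \in \Q$.
So by (3) the groups $\G_\lambda$ yield continuum many pairwise incomparable structures.

By Proposition~\ref{prop:shelah} every $\Sa Z_\bH$ expands $\shc$.
Choose $\G_\lambda$ not semialgebraically isomorphic to $\bH$.
Then $\shc$ is a reduct of $\Sa Z_{\G_\lambda}$ and $\Sa Z_\bH$ is not, so the expansion is proper.
\end{proof}

\section{Dp-minimal expansions of $\zpp$}
\label{sec:padic}
We prove Theorem~B.

\begin{proof}
By Proposition~\ref{prop:good}, Theorem~\ref{thm:dp}, and Proposition~\ref{prop:field}, only properness remains.
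For $b \in 1 + p\Z_p$ let $U_b$ be the open set of $t \in 1 + p\Z_p$ such that $t - b$ is a nonzero square.
The closure of $U_b \cap \chi(\Z)$ is $U_b \cup \{b\}$, whose only boundary point is $b$.
So the sets $\chi^{-1}(U_b)$ are distinct.
Thus $\Sa P$ has uncountably many definable sets, while $\zpp$ has countably many.
\end{proof}

The argument also applies to a point $P$ of infinite order on an elliptic curve $\E$ over $\Q_p$.
The closure $\bH$ of $\Z P$ is a compact open subgroup of $\E(\Q_p)$.
It is a finite disjoint union of semialgebraic coordinate balls, so it meets the conditions of Section~\ref{sec:induced}, and $\Z P$ is good by Lemma~\ref{lem:elliptic}.
Hence the structure induced on $\Z$ by $\pfield$ and $k \mapsto kP$ is dp-minimal.
In \cite[Section 12]{W} dp-minimality of such structures on Tate curves is deduced from a conjecture on pairs.
That conjecture is therefore not needed for this purpose.

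\end{document}
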